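\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}{\mathrm{tr}}
\title{Abelian schemes of $\GL_2$-type in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a non-empty proper open subscheme of $\mathrm{Spec}(\ZZ)$. We show that there are $\exp(O_S(g^2))$ abelian schemes over $S$ of relative dimension $g$ and of product $\GL_2$-type, and that the order $g^2$ is optimal for every $S$. The same upper bound holds for the least degree of an isogeny between two isogenous such schemes, and their stable Faltings height is $O_S(g^2\log 2g)$. This sharpens von K\"anel's quantitative and effective Shafarevich theorems. The main step is a bound, independent of the level, for the average depth of congruences between Galois conjugates of newforms.
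\end{abstract}

\section{Introduction}

Let $S$ be a non-empty open subscheme of $\mathrm{Spec}(\ZZ)$. Write $\Sigma$ for the set of primes not in $S$, and put $s=|\Sigma|$ and $N_S=\prod_{p\in\Sigma}p$. We assume $s\geq1$, since by Fontaine \cite{Fo} there is no nonzero abelian scheme over $\ZZ$. An abelian scheme $A$ over $S$ of relative dimension $g\ge 1$ is of $\GL_2$-type if $\End(A)\otimes\QQ$ contains a number field of degree $g$. It is of product $\GL_2$-type if it is isogenous to a product of such schemes. Let $\MM_g(S)$ be the set of isomorphism classes of abelian schemes over $S$ of relative dimension $g$ and of product $\GL_2$-type.

Von K\"anel \cite[Theorems B and C]{vK} proved that
\begin{equation}\label{eq:vk}
h_F(A)\leq(3g)^{144g}N_S^{24}\quad\text{for }A\in\MM_g(S),\qquad |\MM_g(S)|\leq(14g)^{(9g)^6}N_S^{(18g)^4},
\end{equation}
where $h_F$ is the stable Faltings height. He also showed that isogenous members of $\MM_g(S)$ are linked by an isogeny of degree at most $(14g)^{(12g)^5}N_S^{(37g)^3}$. In this paper we study how these three quantities grow with $g$.

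\subsection{Quantitative Shafarevich conjecture}

Our main result determines the order of magnitude of $\log|\MM_g(S)|$. Below, $c$ is an effective absolute constant and $c_S$ is an effective constant depending only on $S$.

\medskip
\noindent{\bf Theorem A.} \emph{\textup{(i)} For every $g\geq1$ one has}
$$|\MM_g(S)|\leq\exp(c_Sg^2)\qquad\text{\emph{and}}\qquad|\MM_g(S)|\leq(gN_S)^{cg^2}.$$
\emph{\textup{(ii)} There is $c'_S>0$ such that $|\MM_g(S)|\geq\exp(c'_Sg^2)$ for all sufficiently large $g$ for which $\MM_g(S)$ is not empty.}
\medskip

For every $S$ there are infinitely many $g$ with $\MM_g(S)\neq\emptyset$, and all $g$ have this property if there is an elliptic curve over $S$. Thus the bound of order $g^6\log g$ which (\ref{eq:vk}) gives for $\log|\MM_g(S)|$ is replaced by the true order $g^2$. The method also gives an isogeny estimate.

\medskip
\noindent{\bf Theorem B.} \emph{If $A,A'\in\MM_g(S)$ are isogenous, then there is an isogeny $A\to A'$ of degree at most $\min\bigl(\exp(c_Sg^2),(gN_S)^{cg^2}\bigr)$.}

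\subsection{Effective Shafarevich conjecture}

A refined form of the height bound in (\ref{eq:vk}), given in \cite[Section 9.3]{vK}, grows like $g^{72s+1}$ for fixed $S$. We reduce the exponent to $2$, up to a logarithm.

\medskip
\noindent{\bf Theorem C.} \emph{Every $A\in\MM_g(S)$ satisfies $h_F(A)\leq c\,5^sN_S\,g^2\log(gN_S)$. In particular, $h_F(A)\ll_\varepsilon N_S^{1+\varepsilon}g^2\log(2g)$.}
\medskip

Unlike Theorem A, this is presumably not optimal in $g$. We show in Section \ref{sec:lower} that the height can be as large as $\frac12g\log g-O(g)$. We expect $g\log g$ to be the true order, but we have not been able to prove it. We also do not know whether one can take $c_S\ll\log N_S$.

\subsection{Comparison to known results}

The bounds (\ref{eq:vk}) are the basic input for the work of von K\"anel--Kret \cite{vKK1,vKK2} on Hilbert moduli schemes. They rest on the Masser--W\"ustholz isogeny estimates, in the form due to Gaudron--R\'emond \cite{GR}. Alp\"oge \cite{Al} gave an effective isogeny estimate for varieties of $\GL_2$-type over number fields which does not involve the height. Theorem B is likewise proved without heights. The closest analogue of Theorem A is the bound $p^{O(g^2)}$ of Lipnowski--Tsimerman \cite{LT} for the number of $g$-dimensional abelian varieties over $\mathbb F_p$. We borrow from them the idea of counting lattices by means of a discriminant.

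Our results are aimed at large $g$, and we claim no record in $N_S$ for fixed $g$. For elliptic curves of conductor $N$ there are the bounds $O(N\log N)$ of Murty--Pasten \cite{MP} and $O(N\log\log N)$ of Pasten \cite{Pa} towards Szpiro's conjecture. Moreover, effective forms of Vojta's conjecture were announced in December 2026 by Alp\"oge with a collaborator and by OpenAI; see the account in \cite{Me}. For fixed $g$ they should give height bounds linear in $\log N_S$. Their constants depend on the moduli space, and we know of no way to derive from them a bound polynomial in $g$. We do not use them.

\subsection{Principal ideas}

By Serre's modularity conjecture, the simple factors of $A\in\MM_g(S)$ correspond to Galois orbits of newforms. We bound isogeny classes and extension groups in terms of the congruences between pairs $(f,f')$ taken from two orbits. Sturm's bound shows that the average depth of these congruences is at most logarithmic in the level. This leads to the bounds $(gN_S)^{cg^2}$.

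To reach $\exp(c_Sg^2)$ we show that the average depth is bounded in terms of $S$ alone. If a high power of $p$ divides the level, then wild inertia at $p$ separates most conjugates modulo every prime $\ell\neq p$. For $\ell=p$ we separate them by intersection theory on the Katz--Mazur model of a modular curve. Two reducible reductions can also share just one character, and we treat this case by an auxiliary construction with Weil numbers.

For Theorem C we bound the height of the part of a modular Jacobian cut out by a single Galois orbit of characters of $\GL_2(\ZZ/M\ZZ)$.

\subsection{Plan of the paper}

Section \ref{sec:newforms} relates the level of a newform to the degree of its coefficient field. In Section \ref{sec:sep} we separate conjugate newforms, and in Section \ref{sec:cong} we bound congruences on average. Section \ref{sec:iso} applies this to isogenies and extensions, and Section \ref{sec:height} deals with heights. Theorems A, B and C are proved in Section \ref{sec:proofs}.

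\subsection{Conventions and notations}

Implied constants are effective, and they are absolute unless a subscript is shown. By the N\'eron mapping property we may identify abelian schemes over $S$ with abelian varieties over $\QQ$ having good reduction outside $\Sigma$. Morphisms are defined over $\QQ$. For the upper bounds we may shrink $S$, so \emph{we assume $2,3,5\in\Sigma$ except in Section \ref{sec:lower}}. The letter $q$ always denotes a prime outside $\Sigma$.

Put $G=\mathrm{Gal}(\bar\QQ/\QQ)$, with $\bar\QQ\subset\CC$, and let $\sigma\mapsto t_\sigma\in\hat\ZZ^\times$ be the cyclotomic character. For each prime $\ell$ fix an embedding $\bar\QQ\to\bar\QQ_\ell$. Let $I_\ell\subset G$ be the inertia group and $v_\ell$ the valuation with $v_\ell(\ell)=1$. For real $a$, a congruence modulo $\ell^a$ means that the difference has valuation at least $a$.

On a finite set we write $\EE$ for the mean of a function and $\PP$ for the proportion of a subset. We often use the product formula in the following form. If $x$ is a $G$-equivariant map from a finite $G$-set to the nonzero algebraic integers, then
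\begin{equation}\label{eq:prod}
\sum_\ell\EE[v_\ell(x)]\log\ell=\EE[\log|x|].
\end{equation}

\section{Newforms and their ramification}\label{sec:newforms}

We first fix notation for modular forms. Then we bound the level, and the discriminant of the coefficient field, in terms of the degree of that field.

\subsection{Modularity}

By a \emph{form} we mean a normalized newform $f=\sum a_ne^{2\pi inz}$ of weight two whose level is divisible only by primes in $\Sigma$. Let $\chi=\chi_f$ be its nebentypus and $F$ its coefficient field. The representation $\rho_f=\rho_{f,\ell}:G\to\GL_2(\bar\QQ_\ell)$ is odd and irreducible. For $q\neq\ell$, a Frobenius element at $q$ has characteristic polynomial
$$P_{f,q}=X^2-a_qX+q\chi(q),$$
whose roots have absolute value $\sqrt q$. An \emph{orbit} is a $G$-orbit $\FF$ of forms.

The simple factors of a variety of product $\GL_2$-type are of $\GL_2$-type \cite[Section 8.2]{vK}. By Ribet \cite{Ri}, Khare--Wintenberger \cite{KW} and Carayol \cite{Ca}, the isogeny classes of simple $B$ over $S$ of $\GL_2$-type correspond to the orbits. Under this correspondence $\End(B)\otimes\QQ\cong F$, $\dim B=|\FF|$ and $V_\ell(B)\otimes\bar\QQ_\ell\cong\bigoplus_{f\in\FF}\rho_f$.

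\subsection{Level and degree}

For $p\in\Sigma$ let $\tau_p$ be the restriction to $I_p$ of the Weil--Deligne representation of $f$ at $p$. It has finite image and is compatible with Galois conjugation of $f$. By \cite{Ca} it is the semisimplification of $\rho_{f,\ell}|I_p$ for every $\ell\neq p$. We call its restriction to wild inertia the \emph{wild type} at $p$. Let $u_p$ be the largest upper ramification break of $\tau_p$, with $u_p=0$ if $\tau_p$ is tame, and put
$$m_p=\lceil u_p\rceil+1,\qquad M=\prod_{p\in\Sigma}p^{m_p}.$$
These numbers depend only on the orbit. \emph{When two orbits are considered, $m_p$ denotes the larger of the two values, and $M$ is defined accordingly.}

Let $n_p$ and $k_p$ be the exponents of $p$ in the level of $f$ and in the conductor of $\chi$. A reducible Weil representation is a sum of two characters, and an irreducible one has $n_p=2u_p+2$. In both cases one finds, for the value $m_p$ attached to $f$,
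\begin{equation}\label{eq:cond}
n_p\leq2m_p,\quad k_p\leq m_p,\quad\text{and}\quad n_p\geq2m_p-1\ \text{ if }m_p\geq2\text{ and }k_p<m_p.
\end{equation}
The next lemma is a variant of Brumer's observation \cite{Br} that a large conductor exponent forces a large cyclotomic subfield of $F$.

\begin{lemma}\label{lem:level}
Let $f$ lie in an orbit of size $d$.
\begin{itemize}
\item[(i)] For $p\in\Sigma$, the $\sigma\in G$ which fix the wild type of $f$ at $p$ have Haar measure $\ll p^{1-m_p}$.
\item[(ii)] One has $M\ll3^sN_Sd$. In particular, $\log M\ll\log(dN_S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p^{e_p}$ be the largest order of an eigenvalue of the wild type. The Weil representation becomes a sum of two characters over an extension $K/\QQ_p$ of degree at most $2$, or at most $24$ if $p=2$. As characters of $K^\times$, these are trivial on the $p^{e_p}$-th powers of the principal units. If $p\geq5$, these powers form the group $1+p^{e_p}\mathfrak m_K$ and $K$ is tame, so $u_p\leq e_p$. If $p\leq3$, there are only finitely many $K$, and we get $u_p\leq e_p+O(1)$.

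If $\sigma$ fixes the wild type, then $\sigma^2$ fixes all its eigenvalues, so $t_\sigma^2\equiv1\bmod p^{e_p}$. This condition has measure at most $3p^{-e_p}$ for odd $p$, and at most $8\cdot2^{-e_2}$ for $p=2$. This proves (i). The conditions for different $p$ are independent, and the stabilizer of $f$ satisfies all of them. Hence $1/d\ll3^sN_S/M$.
\end{proof}

\subsection{Consequences of Sturm's bound}

Let $f^\circ$ be obtained from $f$ by deleting the terms with $(n,M)>1$. For $p\in\Sigma$ one has $a_p=0$ unless $n_p\leq1$ or $n_p=k_p$. Hence (\ref{eq:cond}) shows that $f^\circ$ lies in $S_2(\Gamma_0(M^2),\chi)$, where it is an eigenform for all Hecke operators. Put $R=\ZZ[a_n:(n,M)=1]$. Let $\mathfrak c$ be the conductor of $R$ in $\OO_F$, and let $D_F$ be the absolute discriminant of $F$.

\begin{lemma}\label{lem:sturm}
\begin{itemize}
\item[(i)] If $f\neq f'$, there are two primes $q$ with $\log q\ll\log M$ and $P_{f,q}\neq P_{f',q}$.
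\item[(ii)] If $d=[F:\QQ]$, then $\log D_F\ll d\log M$ and $\log N(\mathfrak c)\ll d\log M$.
\item[(iii)] For every prime $\ell$, the ring $R$ is generated by the $a_n$ with $(n,\ell M)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
A nonzero element of $S_2(\Gamma_1(N))$ has a nonzero coefficient of index at most $N^2$. Applied to $f^\circ-f'^\circ$, this gives a first prime $q\leq M^4$. Deleting also the terms with $q\mid n$ raises the level to $(qM)^2$ and gives a second prime. This proves (i).

The conjugates of $f^\circ$ are linearly independent. So $d\leq M^4$, and the $a_n$ with $(n,M)=1$ and $n\leq M^4$ span $F$. Since $|a_n|\leq2n$, Hadamard's inequality gives $[\OO_F:R]^2D_F\leq M^{O(d)}$. It remains to recall why $N(\mathfrak c)\leq[\OO_F:R]^2$. The trace dual of $\mathfrak c$ is $\OO_FR^\vee$, where $R^\vee$ is the trace dual of $R$. Locally, after an unramified extension of scalars, $R^\vee$ contains a generator of $\OO_FR^\vee$. Therefore $[R:\mathfrak c]=[\OO_FR^\vee:R^\vee]\leq[\OO_F:R]$.

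Part (iii) is trivial for $\ell\in\Sigma$. Otherwise $\ell$ is odd and prime to $M$, and then the Hecke algebra of $S_2(\Gamma_1(M^2))$ is generated by the $T_n$ with $\ell\nmid n$ \cite[Lemma 4.1]{DDT}.
\end{proof}

\section{Modular curves and separation of newforms}\label{sec:sep}

We call $f$ and $f'$ \emph{congruent modulo $\ell^a$} if $\rho_f(x)$ and $\rho_{f'}(x)$ have the same characteristic polynomial modulo $\ell^a$ for all $x\in G$. In this section we show that such congruences are rare among conjugates of forms of high level.

\begin{proposition}\label{prop:sep}
Let $\FF,\FF'$ be orbits, let $p\in\Sigma$, and let $0\leq j\leq m_p/2$ be an integer. There is a $G$-stable set $\Omega_j\subset\FF\times\FF'$ with $\PP(\Omega_j)\ll_pp^{-j}$ which contains every pair congruent modulo $p^{12j+2}$, and every pair congruent modulo $\ell^a$ for some $\ell\neq p$ and $a>0$.
\end{proposition}

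\subsection{Expansions at neighbouring cusps}

Comparing valuations at different cusps by intersection theory goes back to Deligne--Rapoport \cite[VII.3]{DR}. We need a version in which the loss depends on the distance between the cusps and not on the level.

\begin{lemma}\label{lem:cusps}
Let $M=p^mM'$ with $M'\geq3$ prime to $p$. Let $0\leq j<m$, and let $\gamma\in\SL_2(\ZZ)$ satisfy $\gamma\equiv1\bmod M/p^j$. Suppose that the Fourier coefficients of $h\in S_2(\Gamma(M))$ are algebraic and divisible by $p^a$, where $a\in\ZZ$. Then those of $h|\gamma$ are divisible by $p^{a-12j}$.
\end{lemma}

\begin{proof}
Let $K=\QQ_p^{ur}(\zeta_{p^m})$, whose ramification index is $\varphi(p^m)$. By expanding the coefficients in an integral basis over $K$, we may assume that $h$ is nonzero and defined over $K$.

Let $\mathcal X$ be the regular Katz--Mazur model of $X(M)$ over $\OO_K$. We use the following facts \cite[13.7.6, 13.8.5]{KM}. The special fibre is reduced. Its components $C_x$ are indexed, equivariantly for $\SL_2(\ZZ)$, by $x\in\mathbb P^1(\ZZ/p^m\ZZ)$. For $x\neq y$ one has $C_x\cdot C_y=\varsigma p^{2\nu(x,y)}$. Here $\varsigma$ is the number of supersingular points of $X(M')$, and $\nu(x,y)$ is the largest $\nu$ with $x\equiv y\bmod p^\nu$.

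View $h$ as a rational section of $\omega^{2}$ on $\mathcal X$. Write its divisor as $H+\sum n(x)C_x$ with $H$ horizontal and effective, and put $d(x)=H\cdot C_x\geq0$. The Hasse invariant gives $\varsigma=(p-1)\deg\omega_{X(M')}$, and $X(M)\to X(M')$ has degree $p^{3m-2}(p^2-1)$. Therefore
$$\sum_xd(x)=2\varsigma p^{3m-2}(p+1).$$
The degree of $\omega^2$ on $C_x$ does not depend on $x$. Hence $d-\varsigma\mathcal Ln$ is constant, where
$$(\mathcal Ln)(x)=\sum_{y\neq x}p^{2\nu(x,y)}\bigl(n(x)-n(y)\bigr).$$

Let $E_i$ be the operator which averages over classes modulo $p^i$. It commutes with $\mathcal L$. For $2\leq i\leq m$, the operator $\mathcal L$ acts on the image of $E_i-E_{i-1}$ by a scalar which is at least $p^{m+i-1}$. Indeed, the class of $x$ modulo $p^{i-1}$ contributes $p^{2(i-1)}p^{m-i+1}$ to this scalar, and every other class contributes a positive amount. Since $d\geq0$, we have $|(E_i-E_{i-1})d|\leq p^{i-m}\sum_xd(x)$. It follows that
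$$|(E_i-E_{i-1})n|\leq2p^{m-1}(p+1)\leq6\varphi(p^m).$$
Summing over $m-j<i\leq m$ gives $|n(x)-n(y)|\leq12j\varphi(p^m)$ whenever $x\equiv y\bmod p^{m-j}$. By the $q$-expansion principle, the least valuations of the coefficients of $h$ and of $h|\gamma$ are $n(x)/\varphi(p^m)$ and $n(y)/\varphi(p^m)$ for such a pair $x,y$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sep}}

Write $m=m_p$. We may assume that $j\geq2$ and that $m$ is the value attached to $\FF$.

Reduction modulo a prime above $\ell\neq p$ is injective on roots of unity of $p$-power order. So forms congruent modulo $\ell^a$ have the same wild type at $p$. The pairs with the same wild type form a $G$-stable set, which has proportion $\ll_pp^{-m}$ by Lemma \ref{lem:level} (i).

Forms congruent modulo $p^2$ have the same nebentypus. If $k_p>m/2$ for $\FF$, then $p^{k_p-2}$ divides the order of $\chi_f$, and the $G$-stable condition $\chi_f=\chi_{f'}$ has proportion $\ll_pp^{-m/2}$. We may therefore assume $k_p\leq m/2$ for both orbits.

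Put $\zeta=e^{2\pi i/p^j}$, $\gamma=\left(\begin{smallmatrix}1&0\\M/p^j&1\end{smallmatrix}\right)$ and $h_f(z)=f^\circ(z/M)\in S_2(\Gamma(M))$. We claim that each $f\in\FF\cup\FF'$ has an invariant $\delta(f)\in\ZZ/p^j\ZZ$ such that
\begin{equation}\label{eq:delta}
h_f|\gamma=\sum_{(n,M)=1}a_n\zeta^{\delta(f)/n}e^{2\pi inz/M},\qquad\delta(f^\sigma)=t_\sigma^2\delta(f).
\end{equation}

Let $\pi_p$ be the local component of $f$, and let $K_i=1+p^iM_2(\ZZ_p)$. The characters of the abelian group $K_{m-j}/K_m$ are $1+(M/p^j)X\mapsto\zeta^{\tr(\xi X)}$, with $\xi\in M_2(\ZZ/p^j\ZZ)$. Any two of them which occur in the irreducible representation $\pi_p$ intertwine. Hence the corresponding $\xi$ have lifts which are conjugate under $\GL_2(\QQ_p)$ \cite[11.1, 12.7]{BH}. So all $\xi$ occurring in $\pi_p$ have the same determinant, which we call $-\delta(f)$. Conjugating $f$ by $\sigma$ conjugates these characters, that is, it multiplies $\xi$ by $t_\sigma$. This gives the second formula in (\ref{eq:delta}).

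The vector attached to $h_f$ is fixed by $K_m$. It is also fixed by the diagonal matrices in $K_{m-j}$, since $k_p\leq m-j$. So the $\xi$ occurring in it have zero diagonal. Consequently $h_f$ is a sum of joint eigenvectors of ${}^t\gamma$ and $\gamma$, with eigenvalues $\zeta^x$ and $\zeta^y$ satisfying $xy=\delta(f)$. As ${}^t\gamma$ multiplies $e^{2\pi inz/M}$ by $\zeta^n$, the claim follows.

Next we show that $p^2\nmid\delta(f)$ for $f\in\FF$. Otherwise $\gamma^{p^{j-2}}$ fixes $h_f$, and then $f^\circ$ is modular for $\Gamma_0(M^2/p^2)$ with character $\chi$. This gives $n_p\leq2m-2$, contrary to (\ref{eq:cond}). Hence a $\sigma$ fixing $\delta(f)$ satisfies $t_\sigma^2\equiv1\bmod p^{j-1}$, and the $G$-stable condition $\delta(f)=\delta(f')$ has proportion $\ll_pp^{-j}$.

Finally, let $f$ and $f'$ be congruent modulo $p^{12j+2}$. Then so are the coefficients of $h_f$ and $h_{f'}$. Apply Lemma \ref{lem:cusps} to $h_f-h_{f'}$ and take the first coefficient in (\ref{eq:delta}). We get $\zeta^{\delta(f)}\equiv\zeta^{\delta(f')}\bmod p^2$, and thus $\delta(f)=\delta(f')$. \qed

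\section{Congruences on average}\label{sec:cong}

We begin by defining the depth of a congruence and stating the key estimate. The remaining subsections contain its proof.

\subsection{Depths}

Fix $\ell$. Following Wiles \cite{Wi}, we choose a basis in which complex conjugation $\mathsf c$ acts by $\mathrm{diag}(1,-1)$, and we write
$$\rho_f=\begin{pmatrix}\psi_f^+&b\\b'&\psi_f^-\end{pmatrix},\qquad r_f(x,y)=b(x)b'(y)=\psi_f^+(xy)-\psi_f^+(x)\psi_f^+(y).$$
The functions $2\psi_f^\pm(x)=\tr\rho_f(x)\pm\tr\rho_f(\mathsf cx)$ are integral. Put
$$\eta_\ell(f)=\max\bigl(0,\min_{x,y}v_\ell(r_f(x,y))\bigr).$$
Suppose that $\eta=\eta_\ell(f)>0$. Then $\psi_f^\pm$ are integral, because their sum and product are. After rescaling the basis, $\rho_f$ is integral and upper triangular modulo $\ell^\eta$. Thus $\psi_f^\pm$ are characters modulo $\ell^\eta$. By the Kronecker--Weber theorem we view them as characters of $\prod_{p\in\Sigma\cup\{\ell\}}\ZZ_p^\times$. For $q\ne\ell$, the values $\psi_f^\pm(q)$ are roots of $P_{f,q}$ modulo $\ell^\eta$.

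For two forms, the depth to which they share a character is measured by
$$\eta_\ell^\pm(f,f')=\max\Bigl(0,\min\bigl(\eta_\ell(f),\eta_\ell(f'),\min_xv_\ell(\psi_f^\pm(x)-\psi_{f'}^\pm(x))\bigr)\Bigr).$$
For $f\neq f'$ let $\kappa_\ell(f,f')$ be the largest $a$ such that $f$ and $f'$ are congruent modulo $\ell^a$, and set $\kappa_\ell(f,f)=0$. Finally put
$$w_\ell=\kappa_\ell+\eta_\ell^++\eta_\ell^-+v_\ell(2).$$

\begin{proposition}\label{prop:key}
For any two orbits $\FF,\FF'$, the means over $\FF\times\FF'$ satisfy
$$\sum_\ell\EE[w_\ell]\log\ell\ll\log M\qquad\text{and}\qquad\sum_\ell\EE[w_\ell]\log\ell\ll_S1.$$
\end{proposition}

Since $\eta_\ell^\pm(f,f')\leq\eta_\ell(f)$, this follows from Lemmas \ref{lem:kappa}, \ref{lem:eis} and \ref{lem:shared} below.

\subsection{Congruent pairs}

\begin{lemma}\label{lem:kappa}
The sum $\sum_\ell\EE[\kappa_\ell]\log\ell$ is $O(\log M)$, and it is $O_S(1)$.
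\end{lemma}

\begin{proof}
On each $G$-orbit of pairs of distinct forms, apply (\ref{eq:prod}) to a nonzero coefficient of $P_{f,q}-P_{f',q}$, for both primes $q$ of Lemma \ref{lem:sturm} (i). Every $\ell$ differs from one of them. So for any $G$-stable $\Omega\subset\FF\times\FF'$ we obtain
\begin{equation}\label{eq:stable}
\sum_\ell\EE[1_\Omega\kappa_\ell]\log\ell\ll\PP(\Omega)\log M.
\end{equation}
This gives the first bound. Now choose $p\in\Sigma$ with $m=m_p$ maximal, so that $\log M\ll_Sm$, and put $J=\lfloor m/2\rfloor$. By Proposition \ref{prop:sep} and (\ref{eq:stable}), the set $\Omega_J$ contributes $\ll_Sp^{-J}m\ll1$. Outside $\Omega_J$ only $\ell=p$ contributes, and $\kappa_p<12J+2$ there. That contribution is $\ll_S1+\sum_{j<J}\PP(\Omega_j)\ll_S1$.
\end{proof}

\subsection{Reducible reductions}

The characters $\psi_f^\pm$ have small conductor at $p\in\Sigma$ when $p\neq\ell$. Indeed $\rho_f$ is trivial on the upper ramification group of index $m_p$, so they are trivial on $1+p^{m_p}\ZZ_p$. At $\ell$ itself we have the following.

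\begin{lemma}\label{lem:local}
Let $\eta=\eta_\ell(f)>0$.
\begin{itemize}
\item[(i)] If $\ell\notin\Sigma$, then one of $\psi_f^\pm$ is trivial on $\ZZ_\ell^\times$ modulo $\ell^\eta$.
\item[(ii)] If $\ell\in\Sigma$ and $k=\lfloor\eta/2\rfloor\geq5$, then one of $\psi_f^\pm$ is trivial on $1+\ell^{10m_\ell}\ZZ_\ell$ modulo $\ell^{k-3}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The reduction of $\rho_f$ is reducible, so $f$ is ordinary at $\ell$ \cite[Theorem 2.6]{Ed}. Hence any $x\in I_\ell$ has eigenvalues $1$ and $t_x\in\ZZ_\ell^\times$ \cite{Wi}. Choose $x$ such that $t_x$ topologically generates $\ZZ_\ell^\times$. The two eigenvalues are then distinct in the residue field. So one of $\psi_f^\pm(x)$ is congruent to $1$ modulo $\ell^\eta$.

(ii) Let $T$ be a stable lattice, over the integers $\OO$ of a finite extension of $\QQ_\ell$, with a basis in which $\rho_f$ is upper triangular modulo $\ell^{2k}$. Its Hodge--Tate weights are $0$ and $1$. So $T\otimes_{\ZZ_\ell}\OO_{\CC_\ell}$ contains an $I_\ell$-invariant vector $(y_1,y_2)$ which is not divisible by $\ell$. If $\ell^k\mid y_2$, put $y=y_1$ and $\psi=\psi_f^+$. Otherwise let $y$ be $y_2$ divided by the largest possible integral power of $\ell$, and put $\psi=\psi_f^-$. In both cases $y\in\OO\otimes_{\ZZ_\ell}\OO_{\CC_\ell}$ is not divisible by $\ell$, and
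$$\psi(x)\,x(y)\equiv y\bmod\ell^k\qquad(x\in I_\ell).$$

The character $\psi$ is trivial over $\QQ_\ell^{ur}(\mu_{\ell^\infty})$. By Ax's theorem \cite{Ax}, an element of $\CC_\ell$ which is invariant modulo $\ell^k$ under the absolute Galois group of this field is congruent modulo $\ell^{k-2}$ to an element of the field. At the cost of working modulo $\ell^{k-2}$, we may thus assume $y\in\OO\otimes\ZZ_\ell^{ur}[\mu_{\ell^\infty}]$. There is an $I_\ell$-stable decomposition $\ZZ_\ell^{ur}[\mu_{\ell^\infty}]=\bigoplus_{n\geq1}X_n$, where $X_1=\ZZ_\ell^{ur}[\mu_\ell]$ and, for $n\geq2$, $X_n$ is spanned by the primitive $\ell^n$-th roots of unity. Passing to a component not divisible by $\ell$, we may assume $y\in\OO\otimes X_n$.

A scalar in $\OO$ which kills $y$ modulo $\ell^{k-2}$ has valuation greater than $k-3\geq2$. As $1+\ell^n\ZZ_\ell$ fixes $y$, the character $\psi$ is trivial on this group modulo $\ell^{k-3}$. It remains to bound $n$, and we may assume $n\geq2$. For $u=1+\ell^{n-1}$, the operator $\sum_{0\le i<\ell}u^i$ kills $X_n$. Hence $\sum_{0\le i<\ell}\psi(u)^{-i}\equiv0\bmod\ell^2$, which implies $\psi(u)\not\equiv1\bmod\ell^2$. Let $K/\QQ_\ell^{ur}$ be the extension cut out by $\psi$ modulo $\ell^2$. At least half of the characters of its Galois group are nontrivial on $u$. By the conductor--discriminant formula, the different of $K$ has valuation at least $n/2$.

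On the other hand, let $L/\QQ_\ell^{ur}$ be the extension cut out by $\tau_\ell$. Its different has valuation at most $u_\ell+1\leq m_\ell$. Over $L$ the abelian variety of $f$ is semistable, and because of the action of $F$ its reduction is either good or purely toric.

In the first case $T/\ell^2T$ is finite flat over $\OO_L$. Fontaine \cite[Th\'eor\`eme A]{Fo} shows that the field of points of a finite flat group scheme killed by $\ell^i$ has relative different of valuation less than $i+1/(\ell-1)$. So the different of $KL/L$ has valuation less than $3$. In the second case, $(\psi(x)-1)(\psi(x)-t_x)\equiv0\bmod\ell^4$ for all $x$ fixing $L$. Hence $K\subset L(\mu_{\ell^4})$, and the different of $KL/L$ has valuation at most $4$. In both cases $n/2\leq m_\ell+4$, so $n\leq10m_\ell$.
\end{proof}

\begin{lemma}\label{lem:eis}
For any orbit, $\sum_\ell\EE[\eta_\ell(f)]\log\ell\ll\log M$ and $\sum_{\ell\notin\Sigma}\EE[\eta_\ell(f)]\log\ell\ll_S1$.
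\end{lemma}

\begin{proof}
By Linnik's theorem there are two primes $q\equiv1\bmod M^{10}$ with $\log q\ll\log M$. For $\ell\neq q$, Lemma \ref{lem:local} and the remark before it give
$$\eta_\ell(f)\leq v_\ell(P_{f,q}(1))\ \text{ if }\ell\notin\Sigma,\qquad\eta_\ell(f)\leq2v_\ell(P_{f,q}(1))+10\ \text{ if }\ell\in\Sigma.$$
Since $0<|P_{f,q}(1)|\leq4q$, the first bound follows from (\ref{eq:prod}).

For the second bound, let $q$ be one of the two least primes outside $\Sigma$. For $p\in\Sigma$ choose $x_p\in I_p$ whose cyclotomic character is $q\in\ZZ_p^\times$. Put
$$z_f=\prod\Bigl(\alpha-\prod_{p\in\Sigma}\zeta_p\Bigr),$$
where $\alpha$ runs over the roots of $P_{f,q}$ and each $\zeta_p$ runs over the two eigenvalues of $\tau_p(x_p)$. Then $z_f$ is a nonzero algebraic integer, equivariant in $f$, and $|z_f|\ll_S1$.

Let $\ell\notin\Sigma\cup\{q\}$ and $\eta=\eta_\ell(f)>0$. The character $\psi$ of Lemma \ref{lem:local} (i) satisfies $\psi(q)=\prod_p\psi(x_p)$. So modulo $\ell^\eta$ the matrix $\rho_f(\mathrm{Frob}_q)^{-1}\otimes\bigotimes_p\rho_f(x_p)$ is triangular with a diagonal entry $1$. Therefore $v_\ell(z_f)\geq\eta$, and (\ref{eq:prod}) completes the proof.
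\end{proof}

\subsection{Weil numbers and $\ell$-adic characters}

Put $U=\prod_{p\in\Sigma}\ZZ_p^\times$. We show that a system of Weil numbers in a field of small degree cannot follow a continuous character of $U$ very closely.

\begin{lemma}\label{lem:weil}
There is an effective $C=C(S)\geq1$ with the following property. Let $\ell\in\Sigma$ and let $K$ be a number field of degree $D$. For each $q\leq(2D)^C$ let $\alpha_q\in\OO_K$ have all its conjugates of absolute value $\sqrt q$. Suppose that for each embedding $\iota:K\to\bar\QQ_\ell$ there are $a_\iota\geq0$ and a continuous character $\psi_\iota$ of $U$ modulo $\ell^{a_\iota}$ such that $\psi_\iota(q)\equiv\iota(\alpha_q)$ for all these $q$. Then $\sum_\iota a_\iota\ll_SD\log(2D)$.
\end{lemma}

\begin{proof}
Extend $\alpha_q$ multiplicatively to $\alpha_n$, for $n\leq(2D)^C$ prime to $N_S$. We may ignore the $\iota$ with $a_\iota<2$.

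1. The primes $q\leq N_S^3$ topologically generate $U$. So if $C$ is large, $\psi=\psi_\iota$ takes its values in the integers of a local field of degree at most $D$. For $p\neq\ell$, the cyclic $p$-group $\psi(1+p^2\ZZ_p)$ embeds into $\mathbb F_{\ell^i}^\times$ for some $i\leq D$. Thus its order is $\ll_SD$. Next, $v_\ell(\psi(1+\ell^2)-1)\geq1/D$. Hence $\psi\equiv1\bmod\ell^2$ on $1+\ell^w\ZZ_\ell$, where $w=\lceil\log_\ell D\rceil+3$. On this group $\psi(x)\equiv\exp(\theta\log x)$ modulo $\ell^{a_\iota}$, for some $\theta$ with $v_\ell(\theta)\geq2-w$.

It follows that there is a multiple $W\ll_SD^s$ of $N_S\ell^{w+1}$, independent of $\iota$, such that $z\mapsto\psi_\iota(1+Wz)$ is given modulo $\ell^{a_\iota}$ by a power series in $\ell z$ with integral coefficients.

2. Let $k=k_0D^2$, where $k_0\geq10$ is a large integer depending on $S$, and let $L=k^3$. Since $2^{L+1}>(L+2)^{k^2}$, the box principle gives $b_0,\dots,b_L\in\{0,\pm1\}$, not all zero, with $\sum_zb_zz^i=0$ for $0\leq i<k$. After a shift we may assume $b_0\neq0$. Take $C$ so large that $(2D)^C\geq3WL^2$, and put
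$$\Lambda_y=\sum_{z=0}^Lb_z\,\alpha_{1+W(y+z)},\qquad0\leq y\leq L^2+1.$$
By step 1 we have $v_\ell(\iota\Lambda_y)\geq\min(a_\iota,k)$.

3. Suppose that all $\Lambda_y$ vanish, and embed $K$ into $\CC$. Then the $\alpha_{1+Wz}$ with $0\leq z\leq L^2+1$ are the first terms of a linear recurrence sequence $u(z)$ of order at most $L$. The sequence $|u(z)|^2-(1+Wz)$ satisfies a recurrence of order at most $L^2+2$, and its first $L^2+2$ terms vanish. Hence $|u(z)|=\sqrt{1+Wz}$ for all $z\geq0$. But for a nonzero exponential polynomial $u$ there are $\varrho>0$ and an \emph{integer} $n\geq0$ with $0<\limsup|u(z)|z^{-n}\varrho^{-z}<\infty$. This is a contradiction.

4. So some $\Lambda_y$ is nonzero. Taking its norm gives $\sum_\iota\min(a_\iota,k)\ll_SD\log(k_0D)$. If $k_0$ is large enough, this sum is less than $k$. Then $a_\iota<k$ for all $\iota$, and the lemma follows.
\end{proof}

\subsection{Pairs sharing a character}

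\begin{lemma}\label{lem:shared}
For $\ell\in\Sigma$ and any two orbits, $\EE[\eta_\ell^\pm]\ll_S1$.
\end{lemma}

\begin{proof}
Fix the sign and write $\eta^*=\eta_\ell^\pm$. For $a>0$, the inequality $\eta^*(f,f')\geq a$ says that $f$ and $f'$ determine the same character modulo $\ell^a$. So $\PP(\eta^*\geq a)=\sum_\psi\pi(\psi)\pi'(\psi)$, where $\pi(\psi)$ and $\pi'(\psi)$ are the proportions of forms in the two orbits which determine $\psi$. Since $2\pi\pi'\leq\pi^2+\pi'^2$, we may assume $\FF=\FF'$. Let $\Theta$ be the order of the nebentypus.

1. We claim that every $G$-stable $Z\subset\FF\times\FF$ satisfies
\begin{equation}\label{eq:Z}
\EE[1_Z\eta^*]\ll_S1+\PP(Z)\log\Theta.
\end{equation}
Choose $p$, $m$ and $J$ as in the proof of Lemma \ref{lem:kappa}. All fibres of a $G$-stable set over $\FF$ have the same size. So Lemma \ref{lem:eis} gives $\EE[1_Z\eta^*]\leq\PP(Z)\EE[\eta_\ell(f)]\ll_S\PP(Z)m$. This proves (\ref{eq:Z}) if $\Theta>p^{J/2}$.

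Assume that $\Theta\leq p^{J/2}$. Two forms which have the same nebentypus and share a character modulo $\ell^a$ are congruent modulo $\ell^a$. So for fixed $f'$ and $j\leq J$, the $f$ with $\eta^*(f,f')\geq12j+2$ lie in at most $\Theta$ fibres of $\Omega_j$. Their proportion is therefore $\ll_S\Theta p^{-j}$. With $i=\lceil\log_p\Theta\rceil\le J$ we get
$$\EE[\max(0,\eta^*-12i-2)]\ll_S\sum_{i\leq j<J}\Theta p^{-j}+\Theta p^{-J}\,\EE[\eta_\ell(f')]\ll_S1.$$
This proves (\ref{eq:Z}). We may now assume that $\Theta$ is large in terms of $S$. It suffices to find a $G$-stable $Z$ with $\PP(Z)\log\Theta\ll_S1$ whose complement contributes $O_S(1)$ to $\EE[\eta^*]$.

2. Let $e$ be the order of the torsion subgroup of $U$. The closed subgroup generated by $q^e$ has index at most $q^e$ in $U$. Hence $\chi_f(q)$ has degree $\gg_S\Theta q^{-e}$ over $\QQ$. Put $Y=\Theta^{1/(e+5)}$. For $q\leq Y$ this degree exceeds $Y^4$. So at most one of the two roots of $P_{f,q}$ has degree at most $Y^2$. If there is such a root, we call it $\alpha_q(f)$.

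Let $Z_0$ be the set of pairs such that, for some $q\leq Y$, the polynomials $P_{f,q}$ and $P_{f',q}$ have a common root of degree greater than $Y^2$. A given number of degree $n$ is a root of $P_{f,q}$ for a proportion at most $2/n$ of the $f\in\FF$. Therefore $\PP(Z_0)\leq4/Y$.

For $X\leq Y$ let $\Phi(X)$ be the set of pairs outside $Z_0$ such that $P_{f,q}$ and $P_{f',q}$ have a common root for every $q\leq X$. This root is $\alpha_q(f)=\alpha_q(f')$. If $\Phi(X)$ is not empty, then
$$\PP(\Phi(X))\leq1/D(X),\qquad D(X)=[\QQ(\alpha_q(f):q\leq X):\QQ].$$
The resultant of $P_{f,q}$ and $P_{f',q}$ has absolute value at most $16q^2$ and valuation at least $\eta^*(f,f')$. So (\ref{eq:prod}) gives, for $X\leq X'\leq Y$,
\begin{equation}\label{eq:layer}
\EE[1_{\Phi(X)\setminus\Phi(X')}\,\eta^*]\ll\log(2X')/D(X).
\end{equation}

3. Let $(f,f')\in\Phi(X)$, let $a=\eta^*(f,f')>1$, and let $\psi$ be the shared character. For $q\leq X$ put $\alpha=\alpha_q(f)$. The other roots $\beta=q\chi_f(q)/\alpha$ and $\beta'=q\chi_{f'}(q)/\alpha$ are distinct, so $v_\ell(\beta-\beta')\leq1$. Subtracting the congruences $P_{f,q}(\psi(q))\equiv0\equiv P_{f',q}(\psi(q))$ gives $\psi(q)\equiv\alpha\bmod\ell^{a-1}$.

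The vector $(\alpha_q(f))_{q\leq X}$ takes $D=D(X)$ conjugate values. The pairs in $\Phi(X)$ with a given value have proportion at most $D^{-2}$. Thus Lemma \ref{lem:weil} shows that
\begin{equation}\label{eq:last}
\EE[1_{\Phi(X)}\,\eta^*]\ll_S\log(2D)/D\qquad\text{if }X\geq(2D)^C.
\end{equation}

4. Put $X_0=1$, so that $\Phi(X_0)$ is the complement of $Z_0$. Define recursively $D_i=D(X_i)$ and $X_{i+1}=(2D_i)^C$. Stop at the first $i$ for which $X_{i+1}>Y$, or $\Phi(X_{i+1})$ is empty, or $D_{i+1}=D_i$. Until then $D_i$ at least doubles at each step. In the first case put $Z=Z_0\cup\Phi(X_i)$, and in the other two put $Z=Z_0$. Then $\PP(Z)\leq4/Y+2Y^{-1/C}$. By (\ref{eq:layer}) and (\ref{eq:last}), the complement of $Z$ contributes $\ll_S\sum_i\log(2D_i)/D_i\ll1$, as required.
\end{proof}

\section{Isogenies and extensions}\label{sec:iso}

We now pass from congruences to abelian varieties. Fix $g$. By Proposition \ref{prop:key} and Lemma \ref{lem:level}, there is an effective $C_S\geq\log N_S$ such that the number
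$$\mu=\min\bigl(C_S,\log(gN_S)\bigr)$$
has the following property. For all orbits of sizes $d,d'\leq g$,
\begin{equation}\label{eq:mu}
\sum_\ell\sum_{f,f'}w_\ell(f,f')\log\ell\ll\mu dd'.
\end{equation}
For a single orbit of size $d\le g$ we also have $\log M\ll\mu d$.

Every simple $B$ of $\GL_2$-type is isogenous to a variety $B_0$ with $\End(B_0)=\OO_F$. We shall prove the following.

\begin{proposition}\label{prop:iso}
Let $B_0\in\MM_d(S)$ be simple, with $d\leq g$ and $\End(B_0)=\OO_F$.
\begin{itemize}
\item[(i)] If $B$ is isogenous to $B_0$, there is an isogeny $B_0\to B$ of degree $M^{O(d)}$.
\item[(ii)] The isogeny class of $B_0$ contains $\exp(O(\mu d^2))$ isomorphism classes.
\item[(iii)] If $B$ is isogenous to $B_0$ and $A\in\MM_n(S)$ with $n\leq g$, then $\log|\Ext^1(B,A)|\ll\mu dn$.
\end{itemize}
\end{proposition}

Here $\Ext^1$ is taken in the category of commutative algebraic groups over $\QQ$.

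\subsection{Preliminaries}

Let $\OO$ be the ring of integers of a finite extension of $\QQ_\ell$. We normalize lengths of $\OO$-modules so that $\OO/\ell\OO$ has length $1$.

\begin{lemma}\label{lem:lattice}
Let $T,T'$ be stable $\OO$-lattices in $\rho_f,\rho_{f'}$, and put $w=w_\ell(f,f')$.
\begin{itemize}
\item[(i)] The image of $\OO[G]$ in $\End(T)$ contains $e\End(T)$, where $v_\ell(e)=\eta_\ell(f)+4v_\ell(2)$.
\item[(ii)] If $f\neq f'$, there is $\gamma\in\bar\ZZ_\ell[G]$ such that the characteristic polynomials of $\rho_f(\gamma)$ and $\rho_{f'}(\gamma)$ have resultant of valuation $O(w)$.
\item[(iii)] The torsion submodule of $H^1(G,\Hom(T,T'))$ has length $O(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\nu=v_\ell(2)$.

(i) Let $T^\pm$ be the eigenlattices of $\mathsf c$, so that $2T\subset T^+\oplus T^-\subset T$. In a basis adapted to $T^+\oplus T^-$, the least valuations of $b$ and of $b'$ are both at least $-\nu$, and their sum is at most $\eta_\ell(f)$. So each is at most $\eta_\ell(f)+\nu$. Multiplying on both sides by $1\pm\mathsf c$ isolates four times any matrix entry. Since $2\End(T)\subset\End(T^+\oplus T^-)$, the claim follows.

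(ii) Suppose that $\psi_f^+\equiv\psi_{f'}^+\bmod\ell^k$. Then $r_f\equiv r_{f'}\bmod\ell^{k-\nu}$. The identity
$$r_f(x,y)\psi_f^-(z)=r_f(xz,y)-\psi_f^+(x)r_f(z,y)$$
gives $r_f(x,y)(\psi_f^-(z)-\psi_{f'}^-(z))\equiv0\bmod\ell^{k-2\nu}$. So the traces agree modulo $\ell^{k-2\nu-\eta_\ell(f)}$. As $2\det(x)=\tr(x)^2-\tr(x^2)$, we get $k\leq\kappa_\ell+\eta_\ell(f)+3\nu$. The same holds with $f'$ in place of $f$, and therefore $k\leq\kappa_\ell+\eta_\ell^++3\nu$. The argument for $\psi^-$ is symmetric.

Hence there are $x,y\in G$ such that $\psi_f^+(x)-\psi_{f'}^+(x)$ and $\psi_f^-(y)-\psi_{f'}^-(y)$ have valuation at most $3w$. The element
$$\gamma=(1+\mathsf c)x(1+\mathsf c)+(1-\mathsf c)y(1-\mathsf c)+t(1+\mathsf c)$$
acts by $\mathrm{diag}(4\psi^+(x)+2t,\,4\psi^-(y))$. For suitable $t\in\bar\ZZ_\ell$, the two mixed differences of eigenvalues have valuation $\nu$. The resultant then has valuation at most $6w+6\nu$.

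(iii) Put $L=\Hom(T,T')$. The torsion of $H^1(G,L)$ is the quotient of $(L\otimes\QQ/\ZZ)^G$ by the image of $(L\otimes\QQ)^G$. If $f\neq f'$, enlarge $\OO$ so that it contains the coefficients of $\gamma$. Then $(L\otimes\QQ/\ZZ)^G$ is killed by $\phi\mapsto\gamma\phi-\phi\gamma$, whose determinant is the resultant in (ii) up to sign.

If $f=f'$, then by (i) we may scale $T'$ so that $eT\subset T'\subset T$. Let $\phi\in L\otimes\QQ$ be invariant modulo $L$. By (i), $e\phi$ commutes with $\End(T)$ modulo $\End(T)$, so it is a scalar modulo $\End(T)$. Thus $e^2\phi$ is a scalar modulo $L$. The length is therefore at most $8v_\ell(e)$, and $\eta_\ell(f)=\eta^+_\ell(f,f)\le w$.
\end{proof}

In the next lemma $\mathcal W$ is the ring of integers of the unramified cubic extension of $\QQ_\ell$, and $Q=\ell^3$. Part (ii) is a weak form of a result of Segal \cite{Se}.

\begin{lemma}\label{lem:count}
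\begin{itemize}
\item[(i)] Let $\phi$ be a nonzero polynomial of degree at most $4$ on $\mathcal W^n$, with coefficients in $\bar\ZZ_\ell$ of least valuation $v_0$. Then the Haar mean of $v_\ell(\phi)$ is at most $v_0+8/Q$.
\item[(ii)] The ring $\mathcal W[X]$ has at most $(2Q)^n$ ideals of colength at most $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As $Q>4$, there is $x_0\in\mathcal W^n$ with $v_\ell(\phi(x_0))=v_0$. If $y\in\mathcal W^n$ and $t\in\mathcal W^\times$ are independent and uniformly distributed, then $x_0+ty$ is uniformly distributed. For fixed $y$ we have $\phi(x_0+ty)=\phi(x_0)\prod_{i=1}^4(1-\theta_it)$ with $\theta_i$ integral. The $t$ with $v_\ell(1-\theta_it)>j-1$ lie in a single class modulo $\ell^j$. So the mean of $v_\ell(1-\theta_it)$ is at most $Q/(Q-1)^2\leq2/Q$.

(ii) Let $I$ be a proper ideal of finite colength, and put $I'=(I:\ell)$. The reductions of $I$ and $I'$ modulo $\ell$ are generated by monic polynomials $h$ and $h'$, of degrees $a\geq1$ and $a'$, with $h'\mid h$. Multiplication by $\ell$ on $\mathcal W[X]/I$ has kernel and cokernel of equal length, so $I'/I$ has length $a$. Moreover $I=\ell I'+(\tilde h)$ for some lift $\tilde h\in I'$ of $h$.

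Given $I'$ and $a$, there are at most $Q^{a-a'}$ choices for $h$. There are then at most $|(I':\ell)/I'|=Q^{a'}$ choices for $\tilde h$ modulo $\ell I'$. By induction, there are at most $2^{i-1}Q^i$ ideals of colength $i\geq1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:iso}}

1. Let $T_\ell=T_\ell(B_0)$, a free $\OO_F\otimes\ZZ_\ell$-module of rank two. Let $\mathcal E_\ell$ be its endomorphism ring and $\Lambda_\ell\subset\mathcal E_\ell$ the image of $\ZZ_\ell[G]$. We first find an ideal $\mathfrak a\subset\OO_F$ such that
\begin{equation}\label{eq:order}
\mathfrak a\mathcal E_\ell\subset\Lambda_\ell\ \text{ for all }\ell,\qquad\log N(\mathfrak a)\ll d\log M.
\end{equation}
Lemmas \ref{lem:lattice} (i) and \ref{lem:eis} give an ideal $\mathfrak e$ with $\mathfrak e\mathcal E_\ell\subset\OO_F\Lambda_\ell$ for all $\ell$ and $\log N(\mathfrak e)\ll d\log M$.

To remove the factor $\OO_F$ we use a trace identity. For $2\times2$ matrices with $\tr(x)=0$, the Cayley--Hamilton theorem gives $\tr(z)[x,y]=[xz+zx,y]$. Let $\mathcal J$ be the two-sided ideal of $\Lambda_\ell$ generated by all $[[x,x'],y]$. Then $\tr(z)\mathcal J\subset\Lambda_\ell$ for every $z\in\Lambda_\ell$.

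The $\ZZ_\ell$-span of the $\det(x)$ and $\det(x)\tr(y)$, with $x,y\in G$, is a ring, because $\tr(x)\tr(y)=\tr(xy)+\det(y)\tr(xy^{-1})$. It contains $R$ by Lemma \ref{lem:sturm} (iii). Since $2\det(x)=\tr(x)^2-\tr(x^2)$, every element of $2R$ is a linear combination of products of at most three traces. Hence $2R\mathcal J^3\subset\Lambda_\ell$. Double commutators generate the unit ideal of $\mathcal E_\ell$, so $\OO_F\mathcal J\supset\mathfrak e^5\mathcal E_\ell$. Therefore $\mathfrak a=2\mathfrak c\mathfrak e^{15}$ satisfies (\ref{eq:order}), by Lemma \ref{lem:sturm} (ii).

2. Put $T=\prod_\ell T_\ell$. Every $B$ isogenous to $B_0$ is determined by a $G$-stable lattice $T'\subset T\otimes\QQ$, which may be scaled by $F^\times$. We have $(\prod_\ell\mathcal E_\ell)T'=\mathfrak bT$ for a fractional ideal $\mathfrak b$, and (\ref{eq:order}) gives
$$\mathfrak a\mathfrak bT\subset T'\subset\mathfrak bT.$$
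By Minkowski's theorem we may assume that $\mathfrak b$ is integral of norm at most $D_F^{1/2}$. The same theorem gives a nonzero $\beta\in\mathfrak a\mathfrak b$ with $|N(\beta)|\leq D_FN(\mathfrak a)$. The inclusion $\beta T\subset T'$ defines an isogeny $B_0\to B$ of degree at most $N(\beta)^2$. This proves (i).

3. There are at most $\zeta(2)^dD_F=M^{O(d)}$ choices for $\mathfrak b$, and $\mathfrak bT_\ell\cong T_\ell$. So for (ii) it suffices to count, for each $\ell\mid N(\mathfrak a)$, the stable sublattices of $T_\ell$ of colength at most $n_\ell=2v_\ell(N(\mathfrak a))$.

For $\gamma\in\Lambda_\ell\otimes\mathcal W$ let $P$ be its characteristic polynomial on $L=T_\ell\otimes\mathcal W$, and let $\Delta$ be the discriminant of $P$. Up to sign, $\Delta$ is a product of $d^2$ polynomials in $\gamma$ of degree at most $4$. These are the discriminants of the $\rho_f(\gamma)$, and the resultants attached to the ordered pairs $f\neq f'$. The former take the value $4$ at $\gamma=\mathsf c$, and the latter are controlled by Lemma \ref{lem:lattice} (ii). By Lemma \ref{lem:count} (i) we can choose $\gamma$ with
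$$v_\ell(\Delta)\ll\sum_{f,f'}w_\ell(f,f')+d^2/\ell^3.$$

Let $\tilde{\mathcal R}$ be the normalization of $\mathcal R=\mathcal W[X]/(P)$, and put $\beta=P'(X)$. Then $\beta\tilde{\mathcal R}\subset\mathcal R$. We may embed the $\mathcal R$-module $L$ into $\tilde{\mathcal R}$ so that $\tilde{\mathcal R}L=\tilde{\mathcal R}$. This gives $\beta^2\tilde{\mathcal R}\subset\beta L\subset\mathcal R$. Thus $T'\mapsto\beta(T'\otimes\mathcal W)$ maps the sublattices to be counted injectively to ideals of $\mathcal R$ of colength at most $n_\ell+2v_\ell(\Delta)$. By Lemma \ref{lem:count} (ii), the logarithm of their number is $\ll(n_\ell+v_\ell(\Delta))\log\ell$. Summing over $\ell$ and using (\ref{eq:mu}) and (\ref{eq:order}) proves (ii).

4. For (iii) we may assume that $A$ is simple, by the long exact sequence. The group $\Ext^1(B,A)$ is torsion by Poincar\'e's reducibility theorem. The sequences $0\to B[\ell^i]\to B\to B\to0$ identify its $\ell$-part with
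$$\Hom_G(T_\ell B,A[\ell^\infty])\big/\bigl(\Hom(B,A)\otimes\QQ_\ell/\ZZ_\ell\bigr).$$
By Faltings' isogeny theorem \cite{Fa}, this is the torsion of $H^1(G,\Hom(T_\ell B,T_\ell A))$.

After extending scalars, filter both Tate modules by saturated stable sublattices whose graded pieces are lattices in the $\rho_f$ and the $\rho_{f'}$. The length of the torsion of $H^1$ is subadditive in short exact sequences of lattices which split rationally. So Lemma \ref{lem:lattice} (iii) and (\ref{eq:mu}) prove (iii). \qed

\section{Faltings heights of factors of modular Jacobians}\label{sec:height}

In this section we find a variety of small height in each simple isogeny class.

\begin{proposition}\label{prop:height}
The isogeny class attached to an orbit of size $d$ contains a variety $B$ with $h_F(B)\ll5^sN_S\,d^2\log(dN_S)$.
\end{proposition}

We use three general facts. The stable height $h_F$ is at most the relative height $h$. Bost's bound gives $h_F(A)\geq-\frac12\log(2\pi^2)\dim A$; see \cite[Section 2]{vK} for both. Finally, R\'emond \cite{Re} proved that $h_F(A')+h_F(A/A')\leq h_F(A)$ for every abelian subvariety $A'\subset A$.

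\begin{proof}
1. Let $X$ be the curve $X(M)$ over $K=\QQ(\zeta_M)$, viewed as a scheme over $\QQ$. Let $J$ be the Weil restriction to $\QQ$ of the Jacobian of $X/K$. The group $\Gamma=\GL_2(\ZZ/M\ZZ)$ acts on $X$ and on $J$ over $\QQ$. Let $B$ lie in the given isogeny class. By (\ref{eq:cond}) it is an isogeny factor of $J$, so $H=\Hom(B,J)\otimes\QQ$ is a nonzero $F[\Gamma]$-module.

Choose an irreducible character $\theta$ occurring in $H\otimes_F\CC$. Let $k$ be its degree and $t$ the number of its Galois conjugates. The irreducible characters of $\GL_2(\ZZ/p^m\ZZ)$ have degree at most $p^m+p^{m-1}$ \cite{On}. So Lemma \ref{lem:level} gives
$$k\leq(3/2)^sM\ll5^sN_Sd.$$
Let $e\in\QQ[\Gamma]$ be the central idempotent attached to the conjugates of $\theta$. Put $\pi=|\Gamma|e\in\ZZ[\Gamma]$, $J_e=\pi(J)$ and $n=\dim J_e$.

The $\Gamma$-module $H^1(X(\CC),\CC)$ embeds into $H^1(\SL_2(\ZZ),\CC[\Gamma])$. As $\SL_2(\ZZ)$ has two generators, this is a subquotient of $\CC[\Gamma]^2$. Hence $n\leq tk^2$. On the other hand, all conjugates of $\theta$ over $F$ occur in $H\otimes_F\CC$, and there are at least $t/d$ of them. So $B$ occurs in $J_e$ with multiplicity $r\geq tk/d$. In particular $n/r\leq dk$.

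2. Equip $H^0(J,\Omega^1)=H^0(X,\Omega^1)$ with the norm $\|\alpha\|^2=\frac i2\int_{X(\CC)}\alpha\wedge\bar\alpha$. We claim that every nonzero N\'eron differential $\alpha$ of $J$ satisfies $\|\alpha\|\gg M^{-3/2}$.

N\'eron models commute with Weil restriction, and the different of $K$ divides $M$. So $M\alpha$ is a N\'eron differential of the Jacobian over $\OO_K$. The cusps lie in the smooth locus of the Katz--Mazur model. Hence at each cusp $M\alpha=\sum_{j\geq1}c_jw^{j-1}dw$ with $c_j\in\OO_K$, where $w=e^{2\pi iz/M}$. The canonical degree of $X(M)$ is less than $M/6$ times the number of cusps. So at some cusp there is $j\leq M$ with $c_j\neq0$. Choose an embedding of $K$ with $|c_j|\geq1$. Integrating over the disc $|w|<e^{-2\pi/M}$ gives $\|M\alpha\|^2\gg1/M$, as claimed.

3. Let $\omega_1,\dots,\omega_n$ be a basis of the N\'eron differentials of $J_e$. The $\pi^*\omega_i$ are N\'eron differentials of $J$. By step 2 and Minkowski's theorem, they span a lattice of covolume at least $(c_0M^{-3/2}n^{-1/2})^n$, with $c_0>0$ absolute.

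Give $J_e(\CC)$ the flat metric induced by the principal polarization of $J(\CC)$. Its volume is then a positive integer. Since $e$ is an orthogonal projection, $\pi^*$ multiplies norms by $|\Gamma|$. As $|\Gamma|\le M^4$ and $n\leq M^4$, we obtain
$$h(J_e)=-\log\|\omega_1\wedge\dots\wedge\omega_n\|-\tfrac12\log\mathrm{vol}\,J_e(\CC)\leq O(n\log M).$$

4. Filter $J_e$ by abelian subvarieties with simple quotients. Of these quotients, $r$ are isogenous to $B$. By the inequalities of R\'emond and Bost, their stable heights add up to at most $O(n\log M)$. So one of them has height at most $O(dk\log M)$, which proves the proposition.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We first deduce the upper bounds from Propositions \ref{prop:iso} and \ref{prop:height}. Then we construct the examples which give the lower bounds.

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem A (i)]
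At most $M^4$ forms have a given value of $M$. So by Lemma \ref{lem:level} there are $(dN_S)^{O(1)}$ orbits of size $d$. By Proposition \ref{prop:iso} (ii), for $d\leq g$ the set $\MM_d(S)$ has $\exp(O(\mu d^2))$ simple members.

Every $A\in\MM_g(S)$ has a filtration $0=A_0\subset\dots\subset A_r=A$ by abelian subvarieties with simple quotients $B_i\in\MM_{d_i}(S)$. There are at most $2^g$ sequences $(d_i)$. Given $A_{i-1}$ and $B_i$, there are at most $|\Ext^1(B_i,A_{i-1})|=\exp(O(\mu d_ig))$ possibilities for $A_i$, by Proposition \ref{prop:iso} (iii). Since $\sum d_i=g$, we get $|\MM_g(S)|\leq\exp(O(\mu g^2))$. By the definition of $\mu$, this gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem B]
In each simple isogeny class fix a variety $B_0$ with $\End(B_0)=\OO_F$. Let $P$ be the product of such varieties which is isogenous to $A$.

Take an exact sequence $0\to A_1\to A\to B\to0$ of abelian varieties with $B$ simple of dimension $d$. Pull it back along the isogeny $B_0\to B$ of Proposition \ref{prop:iso} (i). The resulting class lies in the finite $\OO_F$-module $\Ext^1(B_0,A_1)$. By Minkowski's theorem it is killed by a nonzero $\beta\in\OO_F$ with $|N(\beta)|\leq D_F^{1/2}|\Ext^1(B_0,A_1)|$. A further pullback along $\beta$ splits the sequence. This gives an isogeny $A_1\times B_0\to A$ of degree $\exp(O(\mu dg))$.

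By induction there is an isogeny $P\to A$ of degree $\exp(O(\mu g^2))$, and likewise $P\to A'$. Applying this to the dual of $A$, with the duals of the $B_0$ as representatives, gives an isogeny $A\to P$ with the same bound. The composition $A\to P\to A'$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem C]
The variety $A$ is isogenous to a product $\prod B_i$ of varieties as in Proposition \ref{prop:height}, of dimensions $d_i$ with $\sum d_i^2\leq g^2$. An isogeny changes $h_F$ by at most half the logarithm of its degree \cite{Fa}. So Theorem B gives $h_F(A)\leq\sum h_F(B_i)+O(g^2\log(gN_S))$, and the first bound follows. The second holds because $5^s\ll_\varepsilon N_S^\varepsilon$.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

From now on $\Sigma$ is an arbitrary non-empty finite set of primes.

\begin{proof}[Proof of Theorem A (ii)]
1. Take $p\in\Sigma$ and a form $f$ of $p$-power level, with coefficient field $F$ of degree $d$. Twist $f$ by the characters of $p$-power order and conductor. The resulting newforms have nebentypus of unbounded order, so they lie in infinitely many orbits. Their coefficient fields lie in $F(\mu_{p^\infty})$, where all residue degrees above $p$ are at most $d$.

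We obtain infinitely many pairwise non-isogenous simple $B_i$ over $S$ of $\GL_2$-type, with maximal endomorphism rings $\OO_i$ and primes $\lambda_i\mid p$ of $\OO_i$ of norm at most $p^d$. The $G$-modules $B_i[\lambda_i]$ have order at most $p^{2d}$ and are unramified outside $p$. By Hermite's theorem they fall into finitely many isomorphism classes. So, with $k=8d+1$, we may assume that $B_1[\lambda_1],\dots,B_k[\lambda_k]$ are all isomorphic to one module $H\neq0$.

2. For $n\geq1$ put $A=\prod_{i\leq k}B_i^{2n}$. It contains $\prod B_i[\lambda_i]^{2n}\cong H\otimes\mathbb F_p^{2kn}$. Each subspace $V\subset\mathbb F_p^{2kn}$ of dimension $kn$ gives a quotient $A_V=A/(H\otimes V)$. There are at least $p^{k^2n^2}$ such $V$.

Put $T=T_p(A)$ and $T_V=T_p(A_V)$. By \cite{Fa}, the ring $\mathcal R=\End_G(T)$ equals $\prod M_{2n}(\OO_i\otimes\ZZ_p)$. Let $\varpi\in\mathcal R$ be a central element whose $i$-th component generates $\lambda_i$. Then $T\subset T_V\subset\varpi^{-1}T$, and $T_V$ determines $V$. A $G$-isomorphism $\phi:T_V\to T_{V'}$ lies in $\varpi^{-1}\mathcal R$. The lattice $T_{V'}=\phi(T_V)+T$ depends only on $V$ and on the class of $\phi$ modulo $\varpi\mathcal R$. So each isomorphism class contains at most $|\mathcal R/\varpi^2\mathcal R|\leq p^{8dkn^2}$ of the $T_V$. Hence the $T_V$ represent at least $p^{kn^2}$ isomorphism classes.

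3. The set $\mathcal D$ of all $g$ with $\MM_g(S)\neq\emptyset$ is closed under addition. So there is $g_0$ such that $\mathcal D$ contains all multiples of $\gcd(\mathcal D)$ which are at least $g_0$. Put $d_0=2\sum_{i\leq k}\dim B_i$. For large $g\in\mathcal D$ take $n=\lfloor(g-g_0)/d_0\rfloor$ and choose $A'\in\MM_{g-nd_0}(S)$. By the Krull--Schmidt theorem for the $p$-adic Tate modules, the products $A_V\times A'$ give at least $p^{kn^2}$ elements of $\MM_g(S)$. Since $n\geq g/(2d_0)$ for large $g$, this proves the theorem.
\end{proof}

We close with the example which shows that the height is not $O_S(g)$ when $2\in\Sigma$. Let $E$ be the curve $y^2=x^3-x$, so that $E(\CC)\cong\CC/\ZZ[i]$. For $m\geq2$ let $C\subset E$ be the subgroup generated by $2^{-m}$, and let $L$ be its field of definition. The curve $E/C$ has complex multiplication by the order of conductor $2^m$. Thus $g=[L:\QQ]$ tends to infinity with $m$, and $h_F(E/C)=\frac m2\log2+O(1)$ by \cite{NT}. Also $g\leq2^{m+1}$, since $E$ has fewer than $2^{m+1}$ cyclic subgroups of order $2^m$.

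The Weil restriction $A$ of $E/C$ to $\QQ$ has dimension $g$ and good reduction outside $2$. It is an isogeny factor of the Weil restriction of $E$ from $\QQ(E[2^m])$, which is an abelian extension of $\QQ(i)$. So its Tate module is a sum of representations attached to weight two newforms with complex multiplication, and $A\in\MM_g(S)$ by \cite{Fa}. Its height is
$$h_F(A)=g\,h_F(E/C)\geq\tfrac12g\log g-O(g).$$

{\small
\begin{thebibliography}{99}
\bibitem{Al} L. Alp\"oge, \emph{Un peu d'effectivit\'e pour les vari\'et\'es modulaires de Hilbert--Blumenthal}, arXiv:2111.12466.
\bibitem{Ax} J. Ax, \emph{Zeros of polynomials over local fields: the Galois action}, J. Algebra 15 (1970).
\bibitem{Br} A. Brumer, \emph{The rank of $J_0(N)$}, Ast\'erisque 228 (1995).
\bibitem{BH} C. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Springer, 2006.
\bibitem{Ca} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ec. Norm. Sup. 19 (1986).
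\bibitem{DDT} H. Darmon, F. Diamond and R. Taylor, \emph{Fermat's Last Theorem}, Current Developments in Mathematics, 1995.
\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, 1973.
\bibitem{Ed} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. 109 (1992).
\bibitem{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).
\bibitem{Fo} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\ZZ$}, Invent. Math. 81 (1985).
\bibitem{GR} \'E. Gaudron and G. R\'emond, \emph{Polarisations et isog\'enies}, Duke Math. J. 163 (2014).
\bibitem{vK} R. von K\"anel, \emph{Modularity and integral points on moduli schemes}, arXiv:1310.7263.
\bibitem{vKK1} R. von K\"anel and A. Kret, \emph{Integral points on Hilbert moduli schemes}, arXiv:1904.03503.
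\bibitem{vKK2} R. von K\"anel and A. Kret, \emph{Integral points on coarse Hilbert moduli schemes}, arXiv:2307.06944.
\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, 1985.
\bibitem{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture I, II}, Invent. Math. 178 (2009).
\bibitem{LT} M. Lipnowski and J. Tsimerman, \emph{How large is $A_g(\mathbb F_q)$?}, Duke Math. J. 167 (2018); arXiv:1511.02212.
\bibitem{Me} J. Mello, \emph{On effective integral points in abelian varieties minus several ample divisors}, arXiv:2612.40668.
\bibitem{MP} M. R. Murty and H. Pasten, \emph{Modular forms and effective Diophantine approximation}, J. Number Theory 133 (2013).
\bibitem{NT} Y. Nakkajima and Y. Taguchi, \emph{A generalization of the Chowla--Selberg formula}, J. Reine Angew. Math. 419 (1991).
\bibitem{On} U. Onn, \emph{Representations of automorphism groups of finite $\mathfrak o$-modules of rank two}, Adv. Math. 219 (2008).
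\bibitem{Pa} H. Pasten, \emph{Improved bounds for Szpiro's conjecture}, arXiv:2609.17390.
\bibitem{Re} G. R\'emond, \emph{Propri\'et\'es de la hauteur de Faltings}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 23 (2022).
\bibitem{Ri} K. Ribet, \emph{Abelian varieties over $\QQ$ and modular forms}, in: Modular curves and abelian varieties, Progr. Math. 224, 2004.
\bibitem{Se} D. Segal, \emph{Ideals of finite index in a polynomial ring}, Quart. J. Math. 48 (1997).
\bibitem{Wi} A. Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988).
\end{thebibliography}}

\end{document}
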